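\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\title[A short proof that configurations containing 4-APs are uncommon]{A short proof that linear configurations containing 4-term arithmetic progressions are uncommon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Versteegen proved that a linear configuration containing a 4-term arithmetic progression is uncommon in $\F_p^n$ for $p\geq 5$ and large $n$, and in $\Z_p$ for large primes $p$. We give one short, self-contained proof of both statements. It uses a single explicit random function, and its only tool is the orthogonality of characters. The saving over a uniformly random coloring is explicit and depends only on the number of forms.
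\end{abstract}

\maketitle

\section{Introduction}

A graph $H$ is \emph{common} if, among all 2-colorings of the edges of a large complete graph, the uniformly random one asymptotically minimizes the number of monochromatic copies of $H$. The triangle has this property by a result of Goodman \cite{goodman}, whereas Thomason \cite{thomason} showed that $K_4$ does not. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{jst} went on to prove that no graph containing $K_4$ is common.

\medskip
In the arithmetic counterpart of this theory, one colors a finite Abelian group and counts monochromatic instances of a linear configuration. Here the 4-term arithmetic progression (4-AP) takes the place of $K_4$. Wolf \cite{wolf} deduced from a construction of Gowers \cite{gowers} that it is uncommon, and Saad and Wolf \cite{saad-wolf} raised the following question.

\begin{question}[Saad and Wolf]\label{qu:main}
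Must a linear configuration be uncommon as soon as it contains a 4-AP?
\end{question}

Versteegen \cite{versteegen} answered this in the affirmative in $\F_p^n$ and in $\Z_p$. The vector space case was settled independently by Kam\v{c}ev, Liebenau and Morrison \cite{klm}. The aim of this paper is to give a simpler proof that covers both kinds of group at once.

\medskip
We use the terminology of \cite{versteegen}. Let $G$ be a finite Abelian group. A matrix $M\in\Z^{d\times r}$ \emph{induces} on $G$ the \emph{system of forms} $\Phi=(\phi_1,\ldots,\phi_d)$, where
\[
\phi_i\colon G^r\to G,\qquad w\mapsto M_{i1}w_1+\cdots+M_{ir}w_r .
\]
The image of $\Phi\colon G^r\to G^d$ is the associated \emph{linear configuration}. Two forms are \emph{distinct} if they differ as maps on $G^r$. The system \emph{contains a 4-AP} if there are distinct indices $i_1,\ldots,i_4$ with
\[
\phi_{i_2}-\phi_{i_1}=\phi_{i_3}-\phi_{i_2}=\phi_{i_4}-\phi_{i_3}.
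\]

\begin{definition}[Arithmetic multiplicity and uncommon systems]
The \emph{arithmetic multiplicity} of $f\colon G\to\R$ is
\[
t_\Phi(f)=\frac{1}{|G|^r}\sum_{w\in G^r}\prod_{i=1}^d f(\phi_i(w)).
\]
We abbreviate $t_\Phi(1_A)$ to $t_\Phi(A)$, and call $\Phi$ \emph{uncommon in $G$} if $t_\Phi(A)+t_\Phi(A^C)<2^{1-d}$ for some $A\subseteq G$.
\end{definition}

The non-empty fibers of $\Phi$ all have the same size, so averaging over the image of $\Phi$, as in \cite{versteegen}, gives the same quantity. For $d\geq4$, put
\[
\e_d=2^{-d-20}d^{-12}\qquad\text{and}\qquad q_d=2^{d+19}d^{14}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G=\F_p^n$, where $p\geq 5$ is prime, $n\geq 1$ and $p^n\geq q_d$. If $\Phi$ is a system of $d$ pairwise distinct forms on $G$ that contains a 4-AP, then there is a set $A\subseteq G$ with
\begin{equation}\label{eq:goal}
t_\Phi(A)+t_\Phi(A^C)<2^{1-d}-\e_d .
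\end{equation}
\end{theorem}

Fixing $p$ and letting $n$ grow, or fixing $n=1$ and letting $p$ grow, and taking $f=1_A$, we obtain the two main theorems of \cite{versteegen} together with their corollaries. The assumption made there that $\Phi$ is injective is not needed.

\begin{corollary}[Versteegen]\label{cor:main}
Let $M\in\Z^{d\times r}$. Let $G$ be either $\F_p^n$, with $p\geq5$ a fixed prime and $n$ sufficiently large, or $\Z_p$, with $p$ a sufficiently large prime. Suppose that the system $\Phi$ induced by $M$ on $G$ has pairwise distinct forms and contains a 4-AP. Then $\Phi$ is uncommon in $G$, and $t_\Phi(f)+t_\Phi(1-f)<2^{1-d}-\e_d$ for some $f\colon G\to[0,1]$.
\end{corollary}

The earlier proofs perturb the constant function $1/2$ and expand the arithmetic multiplicity into contributions of subconfigurations of even size. So does ours. The difficulty is that the other subconfigurations of size two or four may outweigh the 4-AP. Versteegen \cite{versteegen} multiplies a function with negative 4-AP count by a quadratic ``muting'' factor and analyzes these subconfigurations case by case. Proportional forms need a construction of their own, and $\Z_p$ needs estimates for exponential sums over intersections of progressions. Kam\v{c}ev, Liebenau and Morrison \cite{klm} reduce the problem to critical subsystems of one or two equations, and their result allows any two independent equations in four variables in place of the 4-AP.

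The shortest earlier proof that we know of is outlined by Altman \cite[Section~5]{altman}. It avoids quadratic phases and uses tensor products to localize to the smallest subsystems. These must then be shown to be uncommon, with proportional forms again a separate case. Tensor products increase the dimension, so this is an argument for $\F_p^n$ with $n$ large. For extensions to pairs of equations in more variables, see Altman and Liebenau \cite{altman-liebenau} and Dong, Li and Zhao \cite{dlz}.

\medskip
Our proof never compares one subconfiguration with another. We write down a random function, independent of $\Phi$, whose expected product is zero over \emph{every} pair of distinct points, at most zero over \emph{every} four distinct points, and at most $-2^{-11}$ if the four points form a 4-AP. After this, the linear relations among the remaining forms play no role. We need no Gauss sum estimates, no tensor products, and no prior knowledge that the 4-AP itself is uncommon.

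Several ingredients are borrowed. Quadratic phases with coefficients $1,-3,3,-1$, followed by random rounding to a set, come from Gowers \cite{gowers}, and phases with both a quadratic and a linear term are used in \cite{versteegen}. Fox, Pham and Zhao \cite{fpz} used random coefficients of modulus one to prove uncommonness. The construction closest to ours is that of Altman and Liebenau \cite[Theorem~3.1]{altman-liebenau}, who attach such coefficients to one linear phase for each form. We also use the fact that a parabola is a Sidon set, which goes back to Erd\H{o}s and Tur\'an \cite{erdos-turan}. What we add is to make the quadratic polynomials themselves random, and to force the product of the four coefficients to be $-1$. This is what makes the inequalities hold for each individual set of points.

\medskip
Section~\ref{sec:prelim} records two standard identities, and Section~\ref{sec:construction} proves Theorem~\ref{thm:main}. The last two sections are not needed for that proof. They show that the same construction works in arbitrary finite Abelian groups (Section~\ref{sec:groups}) and for other configurations of four points (Section~\ref{sec:other}).

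\section{Preliminaries}\label{sec:prelim}

We identify $\F_p^n$ with the additive group of the field $F$ of order $p^n$. This does not affect the forms, since their coefficients are integers. The symbols $\Prob$ and $\E$ denote probability and expectation.

\subsection{Converting random maps to random sets}
For a random function $g\colon F\to[-1,1]$ and a set $T\subseteq F$, write
\[
\mu(T)=\E\prod_{x\in T}g(x),
\]
so that $\mu(\emptyset)=1$. Let $\alpha\in[0,1]$. Having sampled $g$, form a set $A$ by including each $x\in F$ independently with probability $(1+\alpha g(x))/2$. A set is \emph{monochromatic} if it lies in $A$ or in $A^C$. For each $S\subseteq F$ of size $d$,
\begin{equation}\label{eq:expansion}
\begin{split}
\Prob(S\text{ is monochromatic})
&=\E\Bigl[\,\prod_{x\in S}\frac{1+\alpha g(x)}{2}+\prod_{x\in S}\frac{1-\alpha g(x)}{2}\Bigr]\\
&=2^{1-d}\sum_{\substack{T\subseteq S\\ |T|\text{ even}}}\alpha^{|T|}\mu(T).
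\end{split}
\end{equation}

\subsection{Exponential sums}
Fix a non-trivial character $\chi$ of $(F,+)$. If $v_1,\ldots,v_k$ are independent uniformly random elements of $F$ and $s_1,\ldots,s_k\in F$ are fixed, then
\begin{equation}\label{eq:ortho}
\E\,\chi(s_1v_1+\cdots+s_kv_k)=
\begin{cases}1&\text{if }s_1=\cdots=s_k=0,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
because in the second case the argument of $\chi$ is uniformly distributed on $F$.

\section{Random quadratic phases for constructing counterexamples}\label{sec:construction}

We take four random quadratic phases, one for each point of a 4-AP, and couple them so that their product along any 4-AP is $-1$.

Choose $a,b,c$ uniformly from $F$ and $z_1,z_2,z_3$ uniformly from the complex unit circle, all independently. Set $z_4=-(z_1z_2z_3)^{-1}$ and
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(1,-3,3,-1),\qquad
(b_1,b_2,b_3,b_4)=(b,\ c-2b,\ b-2c,\ c).
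\]
Our random function $g\colon F\to[-1,1]$ is
\begin{equation}\label{eq:g}
g=\frac18\sum_{j=1}^4\bigl(u_j+\overline{u_j}\bigr),\qquad\text{where}\quad u_j(x)=z_j\,\chi(\lambda_jax^2+b_jx).
\end{equation}
We need two properties of these choices.
\begin{enumerate}[label=(\Alph*)]
\item\label{prop:indep} \emph{Each $\lambda_j$ is invertible, and for $j\neq k$ the variables $a,b_j,b_k$ are independent and uniform.} Indeed, $p\geq5$, and the linear map $(b,c)\mapsto(b_j,b_k)$ has determinant $\pm1$, $\pm2$ or $\pm3$.
\item\label{prop:product} \emph{If $(x_1,x_2,x_3,x_4)$ is a 4-AP, then $u_1(x_1)u_2(x_2)u_3(x_3)u_4(x_4)=-1$.} Indeed, we have $z_1z_2z_3z_4=-1$, $x_1^2-3x_2^2+3x_3^2-x_4^2=0$ and
\[
\textstyle\sum_j b_jx_j=b(x_1-2x_2+x_3)+c(x_2-2x_3+x_4)=0.
\]
\end{enumerate}

\begin{lemma}\label{lem:moments}
The function $g$ in \eqref{eq:g} satisfies the following for all $T\subseteq F$.
\begin{enumerate}
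\item If $|T|=2$, then $\mu(T)=0$.
\item If $|T|=4$, then $\mu(T)\leq0$.
\item If $|T|=4$ and the elements of $T$ form a 4-AP, then $\mu(T)\leq-2^{-11}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|T|\in\{2,4\}$ and expand $\prod_{x\in T}8g(x)$. Each term picks, for every $x\in T$, one of the eight factors $u_j(x)^{\pm1}$. It therefore has the form
\[
z_1^{m_1}z_2^{m_2}z_3^{m_3}z_4^{m_4}\,\chi(\ell)
=(-1)^{m_4}z_1^{m_1-m_4}z_2^{m_2-m_4}z_3^{m_3-m_4}\,\chi(\ell),
\]
where $\ell$ is a fixed linear combination of $a,b,c$, and $m_j$ is the number of factors $u_j$ minus the number of factors $\overline{u_j}$. Averaging over $z_1,z_2,z_3$ shows that the term has mean zero unless all the $m_j$ are equal to the same integer $m$. In that event $4|m|\leq|T|\leq4$, which leaves two cases.

\medskip\noindent
\textbf{Case 1:} $m=\pm1$. Then $|T|=4$ and the term equals $-\chi(\ell)$. By \eqref{eq:ortho}, its mean is $0$ or $-1$.

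\medskip\noindent
\textbf{Case 2:} $m=0$. Then the term is
\[
u_j(x)\overline{u_j(y)}\qquad\text{or}\qquad u_j(x)\overline{u_j(y)}\,u_k(x')\overline{u_k(y')},
\]
where $T=\{x,y\}$ or $T=\{x,y,x',y'\}$, respectively. We claim that its mean is zero. In the first expression, and in the second when $j\neq k$, the variable $b_j$ has coefficient $x-y\neq0$ in the phase, so the claim follows from \ref{prop:indep} and \eqref{eq:ortho}. When $j=k$, the phase is
\[
\ell=\lambda_j(x^2-y^2+x'^2-y'^2)\,a+(x-y+x'-y')\,b_j .
\]
If the coefficient of $b_j$ vanishes, then substituting $y'=x-y+x'$ shows that the coefficient of $a$ is $2\lambda_j(x-y)(y-x')\neq0$. So \ref{prop:indep} and \eqref{eq:ortho} give the claim here too.

\medskip
This proves (i) and (ii), and shows that no term has positive mean. If $T$ is a 4-AP $\{x_1,x_2,x_3,x_4\}$, then by \ref{prop:product} the term $\prod_ju_j(x_j)$ and its conjugate both equal $-1$. Hence $\mu(T)\leq-2\cdot8^{-4}=-2^{-11}$.
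\end{proof}

It remains to choose $\alpha$ and to average.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=1/(4d^3)$ and let $A$ be the random set obtained from $g$ as in Section~\ref{sec:prelim}. Note that
\[
\sum_{k\geq6}\binom dk\alpha^k\leq(d\alpha)^6\sum_{k\geq6}\frac1{k!}\leq2^{-9}(d\alpha)^6=2^{-13}\alpha^4 .
\]
Let $S\subseteq F$ be any set of $d$ points, four of which form a 4-AP. In \eqref{eq:expansion}, apply Lemma~\ref{lem:moments} when $|T|\in\{2,4\}$ and the bound $\mu(T)\leq1$ when $|T|\geq6$. This gives
\begin{equation}\label{eq:pointwise}
\Prob(S\text{ is monochromatic})\leq2^{1-d}\bigl(1-2^{-11}\alpha^4+2^{-13}\alpha^4\bigr)\leq2^{1-d}-2\e_d ,
\end{equation}
since $2\e_d=2^{1-d}\cdot2^{-12}\alpha^4$.

Now choose $w\in F^r$ uniformly and independently of $A$. For $i\neq j$, the map $\phi_i-\phi_j$ is a non-zero linear functional on $F^r$, so $\phi_i(w)=\phi_j(w)$ with probability $1/|F|$. If no such coincidence occurs, then \eqref{eq:pointwise} applies to $S=\{\phi_1(w),\ldots,\phi_d(w)\}$. As $t_\Phi(A)+t_\Phi(A^C)$ is the proportion of $w$ for which this set is monochromatic, we conclude that
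\begin{equation}\label{eq:average}
\E\bigl[t_\Phi(A)+t_\Phi(A^C)\bigr]\leq2^{1-d}-2\e_d+\binom d2\frac{1}{|F|}<2^{1-d}-\e_d ,
\end{equation}
where we used $|F|\geq q_d=d^2/(2\e_d)$. Hence some outcome of $A$ satisfies \eqref{eq:goal}.
\end{proof}

\section{Random quadratic phases in other Abelian groups}\label{sec:groups}

Two forms on $\F_p^n$ are distinct exactly when their difference is surjective. With the latter as the non-degeneracy condition, Question~\ref{qu:main} has a positive answer in all large finite Abelian groups.

\begin{theorem}\label{thm:groups}
Let $G$ be a finite Abelian group whose order is sufficiently large in terms of $d$. Let $\Phi$ be a system of $d$ forms on $G$ that contains a 4-AP, and suppose that $\phi_i-\phi_j\colon G^r\to G$ is surjective whenever $i\neq j$. Then \eqref{eq:goal} holds for some $A\subseteq G$.
\end{theorem}

\begin{proof}
The 4-AP provides the surjective maps $2(\phi_{i_2}-\phi_{i_1})$ and $3(\phi_{i_2}-\phi_{i_1})$. Thus $2G=3G=G$, and $|G|$ is coprime to $6$. The hypotheses on $\Phi$ pass to every quotient of $G$, and a subset of a quotient has the same arithmetic multiplicity as its preimage in $G$. It is therefore enough to find $A$ in some quotient.

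Let $K=q_d^2$. If $|G|>K^{K^2}$, then $G$ has a quotient $\F_p^n$ or $\Z_{p^n}$ with $p^n\geq K$. Otherwise, a decomposition of $G$ into cyclic groups of prime power order would involve fewer than $K$ primes, with fewer than $K$ factors for each prime and each factor of order less than $K$. Theorem~\ref{thm:main} deals with $\F_p^n$, so we may assume that $G=\Z_{p^n}$ with $p\geq5$ and $p^n\geq q_d^2$.

Carry out the construction of Section~\ref{sec:construction} in the ring $\Z_{p^n}$, with $\chi(x)=e^{2\pi ix/p^n}$. The orthogonality relation \eqref{eq:ortho} remains valid, and so do \ref{prop:indep} and \ref{prop:product}, since $2$ and $3$ are units. Apart from these, the proof of Lemma~\ref{lem:moments} uses only that $x-y$ and $(x-y)(y-x')$ are non-zero for distinct $x,y,x'\in T$. This is true if the elements of $T$ are pairwise incongruent modulo $q=p^{\lceil n/2\rceil}$. Hence \eqref{eq:pointwise} holds whenever the elements of $S$ are pairwise incongruent modulo $q$. For $i\neq j$ the element $\phi_i(w)-\phi_j(w)$ is uniformly distributed, so it is divisible by $q$ with probability $1/q$. Since $q\geq q_d$, we obtain \eqref{eq:average} with $q$ in place of $|F|$.
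\end{proof}

\section{Other subconfigurations}\label{sec:other}

The shape of the 4-AP entered the proof only through \ref{prop:indep} and \ref{prop:product}. The next result exploits this. For fixed $p$ and large $n$, its qualitative content is due to Kam\v{c}ev, Liebenau and Morrison \cite{klm}. The statement here also covers $\Z_p$.

\begin{theorem}\label{thm:other}
Let $G=\F_p^n$, where $p$ is an odd prime and $p^n\geq q_d$. Let $\Phi$ be a system of $d$ pairwise distinct forms on $G$. Suppose that four of them, $\psi_1,\ldots,\psi_4$, are pairwise linearly independent over $\F_p$ and span a space of dimension two. Then \eqref{eq:goal} holds for some $A\subseteq G$.
\end{theorem}

\begin{proof}
The polynomials $\psi_j^2$ lie in the span of $\psi_1^2$, $\psi_1\psi_2$ and $\psi_2^2$, so there is a non-trivial relation $\sum_j\lambda_j\psi_j^2=0$ over $\F_p$. Any three of the squares are linearly independent: if two of the forms are taken as coordinates, then the square of the third has a non-zero mixed term, as $p$ is odd. Hence every $\lambda_j$ is non-zero.

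For $b,c\in F$, put $b_1=b$ and $b_4=c$, and let $b_2,b_3\in F$ be the unique elements with $\sum_jb_j\psi_j=0$. They depend linearly on $(b,c)$. By pairwise independence of the forms, if two of the $b_j$ vanish then all four do. So $(b,c)\mapsto(b_j,b_k)$ is a bijection for $j\neq k$.

Define $g$ by \eqref{eq:g} with these $\lambda_j$ and $b_j$. Then \ref{prop:indep} holds, and \ref{prop:product} holds with the tuples $(\psi_1(w),\ldots,\psi_4(w))$ in place of 4-APs. With the same replacement, the proofs of Lemma~\ref{lem:moments} and Theorem~\ref{thm:main} apply unchanged.
\end{proof}

The saving in \eqref{eq:goal} is a proportion $2^{-21}d^{-12}$ of the random count $2^{1-d}$. The power of $d$ comes entirely from the trivial bound on $\mu(T)$ for $|T|\geq6$, and we have not tried to improve it.

\begin{question}
What is the order of magnitude, as a function of $d$, of the largest proportion that can be saved in Theorem~\ref{thm:main} once $G$ is sufficiently large?
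\end{question}

\end{document}
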